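\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\theoremstyle{remark}
\newtheorem*{proofidea}{Proof idea}

\newcommand{\vars}{\operatorname{vars}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oh}{\mathcal{O}}

\begin{document}

\title{On the Cost of Smoothing Decomposable Negation Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many algorithms on decomposable negation normal form circuits (DNNFs) require smoothness, which means that all children of a disjunction mention the same variables. A DNNF of size $s$ on $n$ variables can be made smooth in size $\Oh(sn)$. A nearly linear method is known for circuits that respect a vtree, and it has been open whether the factor $n$ can also be avoided for unstructured circuits. We show that it cannot. The main result is a sequence of Boolean functions that have decision-DNNFs of size $n^{1+o(1)}$ but only smooth DNNFs of size $n^{2-o(1)}$. More generally, the bound $\Oh(sn)$ is optimal up to a factor $n^{o(1)}$ at every polynomial size. The lower bound is unconditional and does not depend on how the smooth circuit is obtained. It follows that weighted model counting on a decision-DNNF can require a nearly quadratic number of additions and multiplications, although linearly many operations suffice if division is available.
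\end{abstract}

\section{Introduction}\label{sec:intro}

In knowledge compilation a Boolean function is translated into a circuit on which later queries are cheap. Most languages in the map of Darwiche and Marquis \cite{DM02} are defined by structural properties of such circuits, notably decomposability, determinism, and smoothness. The last property is needed because a bottom-up evaluation accounts only for the variables that it meets. If two children of a disjunction mention different variables, their values refer to different spaces of assignments and cannot simply be added. For this reason smoothness is a standard assumption in weighted and algebraic model counting \cite{Dar01,KVD17} and in inference with probabilistic circuits.

The circuits produced by compilers are in general not smooth. The usual remedy, due to Darwiche \cite{Dar01}, is to conjoin each child of a disjunction with the tautologies $x\vee\overline{x}$ for all variables $x$ that it misses. For a circuit of size $s$ on $n$ variables the result has size $\Oh(sn)$. This increase is invisible when languages are compared up to polynomials, but it turns a linear-time evaluation into a quadratic one. The purpose of this paper is to determine how much of it is necessary.

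\paragraph{Contribution and related work}

Formal definitions are given in Section~\ref{sec:prelim}. The complexity of smoothing was first studied in its own right by Shih, Van den Broeck, Beame, and Amarilli \cite{SVBA19}. They smooth \emph{structured} DNNFs with an overhead of only an inverse Ackermann factor. They also prove a lower bound of the same order for a restricted class of algorithms, which keep the given circuit and add smoothing gates to it. The gap between this barely superlinear bound and the bound $\Oh(sn)$ for general DNNFs was left open, and we are not aware of a later improvement on either side.

We close the gap up to a factor $n^{o(1)}$. For every constant $\gamma\geq 1$ we obtain Boolean functions on $n+\Oh(\log n)$ variables such that
\begin{itemize}
\item they have decision-DNNFs of size $n^{\gamma+o(1)}$, and
\item all their smooth DNNFs have size at least $n^{\gamma+1-o(1)}$
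\end{itemize}
(see Section~\ref{sec:main}). The small circuits belong to the restricted language that top-down compilers produce. The lower bound holds for all smooth DNNFs, deterministic or not. Hence, for no $\varepsilon>0$ can smoothing be done in size $\Oh(sn^{1-\varepsilon})$ or $\Oh(s^{2-\varepsilon})$.

Our upper bound for smooth circuits resembles a construction of Bollig and Buttkus \cite{BB18}. In order to turn an unambiguous nondeterministic OBDD into a sentential decision diagram, they have to complete a family of disjoint functions to a partition. They take the missing pieces from an unambiguous representation of the \emph{complement} and attach them in a way that does not change the represented function. Smoothing is the same completion problem for sets of variables instead of sets of assignments, and it has a similar solution (see Section~\ref{sec:upper}). We then prove that for suitable functions the complement is also an obstacle which no smooth circuit can get around (see Section~\ref{sec:lower}). To find the relevant gates we descend along heavy edges, a device that also appears in the second simulation in \cite{BB18} and goes back to Beame et al.\ \cite{BLRS13}.

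What remains is to find a matrix whose ones have a short unambiguous description, while its zeros are plentiful and have essentially no common structure. We derive it from the unambiguous DNFs of Balodis et al.\ \cite{BBG21} (see Section~\ref{sec:matrix}). These DNFs were used before to show that negation is hard for unambiguous automata \cite{GKY22} and for structured d-DNNFs \cite{Vin24}, and an optimal construction was recently found by Pabbaraju \cite{Pab26}. Superpolynomial separations like these, or the recent one of van Bremen and Pote \cite{vBP26}, do not by themselves say anything about smoothing, whose cost is at most quadratic. We need a matrix in which a constant fraction of all entries is hard and in which even very small submatrices witness this hardness.

\paragraph{Remarks}

Several of our tools are adaptations of known ones. The exchange of subtrees between certificates is standard for DNNFs \cite{BCMS16}. The gate count in Section~\ref{sec:lower} is modeled on Nechiporuk's bound for Boolean sums \cite{Nec69}. The proof of Lemma~\ref{lem:small} uses the blockwise density method of G\"o\"os et al.\ \cite{GLMWZ16,Goo15}, here with a gadget that is almost always $0$. Theorem~\ref{thm:dnf} is the only substantial result that our lower bound uses without proof.

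Two earlier lines of work are close to our question. Bollig and Wegener \cite{BW00} determined the cost of making an OBDD complete, but there the result has to be an OBDD again. Gaps between the OR-circuit complexity of a matrix and that of its complement are treated by Jukna and Sergeev \cite{JS13,Ser14}. The nearly quadratic gaps that we know from this work rely on unions of overlapping sets, which a decomposable circuit cannot imitate.

Our functions are obtained by random sampling, so they are not explicit.

\paragraph{Organization of the paper}

Section~\ref{sec:prelim} introduces the circuits, the notions on matrices, and the set access function of a matrix. Section~\ref{sec:upper} contains the upper bounds for these functions, and Section~\ref{sec:lower} contains a lower bound criterion for their smooth DNNFs. Matrices that meet the criterion are constructed in Section~\ref{sec:matrix}. In Section~\ref{sec:main} we combine these results and apply them to model counting. We end with some open questions. Two routine proofs are given in the appendix.

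\section{Preliminaries}\label{sec:prelim}

All logarithms are to base $2$, and $[n]$ denotes the set $\{1,\ldots,n\}$.

\subsection{Decomposable negation normal forms}

\begin{definition}[DNNFs]
A \emph{negation normal form circuit} is a Boolean circuit with one output gate. It consists of $\wedge$-gates of fan-in $2$, $\vee$-gates of arbitrary positive fan-in, and input gates labeled by literals or constants. Its \emph{size} is the number of its wires. For a gate $g$ let $\vars(g)$ be the set of variables that occur in the subcircuit rooted at $g$. The circuit is
\begin{itemize}
\item a \emph{DNNF} if the two children of every $\wedge$-gate have disjoint sets of variables,
\item a \emph{d-DNNF} if it is a DNNF and no assignment satisfies two children of the same $\vee$-gate,
\item a \emph{decision-DNNF} if it is a DNNF and every $\vee$-gate has the form $(\overline{x}\wedge g_0)\vee(x\wedge g_1)$ for a variable $x$,
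\item \emph{smooth} if $\vars(g')=\vars(g)$ for every $\vee$-gate $g$ and every child $g'$ of $g$.
\end{itemize}
\end{definition}

Every decision-DNNF is a d-DNNF. Our small circuits have fan-in at most $2$, and our lower bounds count $\wedge$-gates only. The separations therefore remain valid if size is measured by the number of gates.

\begin{definition}
Let $\sigma$ be a satisfying assignment of a DNNF $\mathcal{D}$. A \emph{certificate} for $\sigma$ is a tree whose nodes are labeled by gates that evaluate to $1$ under $\sigma$, subject to the following rules. The root is labeled by the output gate. A node labeled by an $\wedge$-gate $g$ has two children, labeled by the children of $g$. A node labeled by an $\vee$-gate $g$ has one child, labeled by some child of $g$. Nodes labeled by input gates are leaves.
\end{definition}

Every satisfying assignment has a certificate, which can be chosen from the root downwards.

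\begin{lemma}\label{lem:exchange}
Let $g$ be a gate of a DNNF $\mathcal{D}$ with $\vars(g)\neq\emptyset$.
\begin{enumerate}
\item[(i)] The gate $g$ occurs at most once in each certificate.
\item[(ii)] If $g$ occurs in a certificate for $\sigma$ and in a certificate for $\sigma'$, then $\mathcal{D}$ is satisfied by the assignment that equals $\sigma'$ on $\vars(g)$ and equals $\sigma$ on all other variables.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a node $v$ labeled by $g$. A node that is neither an ancestor nor a descendant of $v$ is separated from $v$ at an $\wedge$-node. By decomposability its gate mentions no variable of $\vars(g)$. Proper ancestors and descendants of $v$ are not labeled by $g$ because $\mathcal{D}$ is acyclic. This proves (i).

For (ii), replace the subtree at $g$ in the first certificate by the subtree at $g$ in the second one. By the observation above, all leaves of the new tree are true under the combined assignment. By induction the same holds for all its nodes, including the root.
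\end{proof}

\subsection{Rectangles and unambiguous DNFs}

A \emph{rectangle} of a Boolean matrix is a product $U\times W$ of a set of rows and a set of columns. It is a \emph{$0$-rectangle} if all its entries are $0$. For $b\in\{0,1\}$, a \emph{$b$-partition} is a partition of the set of $b$-entries into rectangles. Our matrices will have some large $0$-rectangles. The next definition expresses that these are of no use for a designated set of entries.

\begin{definition}
Let $A$ be a Boolean matrix and $H$ a set of $0$-entries of $A$, called the \emph{marked} entries. The pair $(A,H)$ is \emph{$t$-free} if there are no distinct rows $i_1,\ldots,i_t$ and distinct columns $j_1,\ldots,j_t$ such that $\{i_1,\ldots,i_t\}\times\{j_1,\ldots,j_t\}$ is a $0$-rectangle and $(i_r,j_r)\in H$ for all $r\in[t]$.
\end{definition}

A $t$-free pair is $t'$-free for all $t'\geq t$.

The \emph{width} of a DNF or CNF is the largest number of literals in one of its terms or clauses. A DNF is \emph{unambiguous} if no input satisfies two of its terms. We use the following result of Balodis, Ben-David, G\"o\"os, Jain, and Kothari in the form stated in \cite{GKY22}.

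\begin{theorem}[\cite{BBG21}]\label{thm:dnf}
There is a constant $c_0\geq 1$ such that for every sufficiently large $k$ there is a Boolean function on $m\leq k^{c_0}$ variables that has an unambiguous DNF of width at most $k$, while each of its CNFs has width at least $k^2/(\log k)^{c_0}$.
\end{theorem}

\subsection{Set access functions}

Our functions are relatives of the multiplexer. An address selects a set of data variables, and the function tests whether all of them are true. We choose the addresses so that mixing two of them never yields a third one. Such sets of words are known as frameproof codes \cite{BS98}.

\begin{lemma}\label{lem:code}
Let $R\geq 3$ and $\ell=8\lceil\log R\rceil$. There are distinct words $u_1,\ldots,u_R\in\{0,1\}^\ell$ such that for all distinct $i,i',i''\in[R]$ there is a position at which $u_i$ and $u_{i'}$ agree and $u_{i''}$ differs from them.
\end{lemma}

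\begin{proof}
Choose the words independently and uniformly. A fixed triple fails with probability $(3/4)^\ell$. Since $(3/4)^8<1/8$, we have $R^3(3/4)^\ell<1$, so for some choice no triple fails. Then the words are distinct, because any two indices belong to a triple.
\end{proof}

For each $R$ we fix such words.

\begin{definition}
Let $A$ be a Boolean $R\times n$ matrix with $R\geq 3$. Its \emph{set access function} is defined on the address variables $y=(y_1,\ldots,y_\ell)$ and the data variables $x=(x_1,\ldots,x_n)$ by
\[
\SA_A(y,x)=\bigvee_{i\in[R]}\Bigl((y=u_i)\wedge\bigwedge_{j:\,A(i,j)=1}x_j\Bigr).
\]
\end{definition}

\section{Completing Disjoint Conjunctions to Partitions}\label{sec:upper}

In this section we represent $\SA_A$ by a decision-DNNF whose size is governed by a $1$-partition of $A$. If a $0$-partition is given as well, the circuit can be made smooth.

\subsection{Main ideas and construction}

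All rows of a rectangle can share one subcircuit for the conjunction of its columns. The rectangles of a $1$-partition that meet a fixed row have disjoint sets of columns, so these subcircuits can be conjoined decomposably. Their sets of variables are disjoint but do not exhaust the data variables. Much as in \cite{BB18}, we complete them to a partition with pieces taken from the complement, and we let the new pieces compute a neutral value.

\begin{construction}\label{con:circuit}
Let $\mathcal{P}$ be a $1$-partition of $A$, and let $\mathcal{Q}$ be either empty or a $0$-partition of $A$. Conjunctions of several terms are realized by chains of $\wedge$-gates, and an empty conjunction is the constant $1$.
\begin{enumerate}
\item[(a)] For $P=U\times W$ in $\mathcal{P}$ let $g_P=\bigwedge_{j\in W}x_j$. For $P=U\times W$ in $\mathcal{Q}$ let $g_P=\bigwedge_{j\in W}\bigl((\overline{x}_j\wedge 1)\vee(x_j\wedge 1)\bigr)$.
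\item[(b)] For each row $i$ let $h_{u_i}$ be the conjunction of the gates $g_P$ over all $P\in\mathcal{P}\cup\mathcal{Q}$ that meet row $i$.
\item[(c)] For each word $p$ of length $\nu-1<\ell$ that is a prefix of an address, let
\[
h_p=(\overline{y}_\nu\wedge h_{p0})\vee(y_\nu\wedge h_{p1}).
\]
If only one of $p0$ and $p1$ is a prefix of an address, then $h_p$ is just the corresponding conjunction.
\end{enumerate}
The output is the gate $h_p$ for the empty word $p$.
\end{construction}

\subsection{Size and correctness}

\begin{theorem}\label{thm:upper}
Let $A$ be a Boolean $R\times n$ matrix, $R\geq 3$, that has a $1$-partition into at most $K$ rectangles.
\begin{enumerate}
\item[(i)] $\SA_A$ has a decision-DNNF of size $\Oh(K(R+n)+R\log R)$.
\item[(ii)] If $A$ also has a $0$-partition into at most $K'$ rectangles, then $\SA_A$ has a smooth decision-DNNF of size $\Oh((K+K')(R+n)+R\log R)$.
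\end{enumerate}
\end{theorem}

\begin{proof}
We use Construction~\ref{con:circuit}, with $\mathcal{Q}=\emptyset$ for (i). Two rectangles that meet row $i$ and share a column $j$ would both contain the entry $(i,j)$. Hence, the conjunction in (b) is decomposable. It computes the conjunction of those $x_j$ for which $A(i,j)=1$. The gate $h_p$ mentions no address variable $y_\nu$ with $\nu\leq|p|$, so (c) is decomposable as well, and the output computes $\SA_A$. Step (a) needs $\Oh(n)$ wires per rectangle, step (b) needs $\Oh(1)$ wires per rectangle and row, and step (c) needs $\Oh(R\ell)$ wires.

In case (ii) every gate $h_{u_i}$ mentions all data variables. By induction $h_p$ mentions exactly the data variables and the address variables $y_\nu$ with $\nu>|p|$. Thus, all $\vee$-gates are smooth.
\end{proof}

\section{A Lower Bound Criterion for Smooth DNNFs}\label{sec:lower}

A smooth circuit for $\SA_A$ need not resemble Construction~\ref{con:circuit}. We show that it nevertheless has to exploit $0$-rectangles of $A$ in order to be small.

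\subsection{Main ideas}

Throughout this section, $A$ is a Boolean $R\times n$ matrix with $R\geq 3$ in which every column contains a $1$. Furthermore, $(A,H)$ is $t$-free for some $t\geq 2$, and $\mathcal{D}$ is a smooth DNNF for $\SA_A$. For a gate $g$ we put
\[
\In(g)=\{j\in[n]\mid x_j\in\vars(g)\}\qquad\text{and}\qquad\Out(g)=[n]\setminus\In(g).
\]
The function $\SA_A$ depends on every data variable, so the output gate satisfies $\In(g)=[n]$.

For each row $i$ let $\sigma_i$ be the satisfying assignment with $y=u_i$ and $x_j=A(i,j)$ for all $j$, and fix a certificate $\mathcal{C}_i$ for it. In the circuit from Theorem~\ref{thm:upper}(i) such a certificate ignores the zeros of row $i$. In a smooth circuit it has to visit all of them. We will see that this takes many gates, and that each of these gates can serve only few rows.

\begin{definition}
An $\wedge$-gate $g$ is \emph{useful for row $i$} if it occurs in $\mathcal{C}_i$ and each of the sets $\In(g)$ and $\Out(g)$ contains at least $t$ columns $j$ with $(i,j)\in H$.
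\end{definition}

\subsection{Counting useful gates}

\begin{lemma}\label{lem:agree}
Let $g$ be a gate with $\vars(g)\neq\emptyset$, and let $S$ be the set of rows $i$ such that $g$ occurs in $\mathcal{C}_i$. Then the rows in $S$ all coincide on $\In(g)$, or they all coincide on $\Out(g)$.
\end{lemma}

\begin{proof}
Call an address position $\nu$ \emph{inner} if $y_\nu\in\vars(g)$, and \emph{outer} otherwise. For distinct $i,i'\in S$ let $\sigma_{i,i'}$ equal $\sigma_{i'}$ on $\vars(g)$ and equal $\sigma_i$ elsewhere. By Lemma~\ref{lem:exchange} this assignment satisfies $\SA_A$. In particular, its address part is one of the words $u_1,\ldots,u_R$. This word agrees with $u_i$ and $u_{i'}$ wherever these two agree. By Lemma~\ref{lem:code} it equals $u_i$ or $u_{i'}$. Hence, $u_i$ and $u_{i'}$ have the same inner part or the same outer part.

Suppose that two addresses of rows in $S$ have different inner parts. Then they have the same outer part. Any further address of a row in $S$ differs from at least one of them in the inner part, and therefore has this outer part too. So one of the following two cases applies.

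\emph{Case 1: All addresses of rows in $S$ have the same inner part.} Then $\sigma_{i,i'}$ has the address $u_i$. Since it is satisfying, $A(i,j)=1$ implies $A(i',j)=1$ for all $j\in\In(g)$. Exchanging $i$ and $i'$ shows that the two rows coincide on $\In(g)$.

\emph{Case 2: All addresses of rows in $S$ have the same outer part.} Then $\sigma_{i,i'}$ has the address $u_{i'}$. Now $A(i',j)=1$ implies $A(i,j)=1$ for all $j\in\Out(g)$, and by symmetry the two rows coincide on $\Out(g)$.
\end{proof}

\begin{lemma}\label{lem:few}
Every gate is useful for fewer than $t$ rows.
\end{lemma}

\begin{proof}
Suppose that $g$ is useful for the distinct rows $i_1,\ldots,i_t$. By Lemma~\ref{lem:agree} they coincide on a set $Z\in\{\In(g),\Out(g)\}$. Each of them has at least $t$ marked entries in $Z$. Thus, we can successively choose distinct columns $j_1,\ldots,j_t\in Z$ with $(i_r,j_r)\in H$. For all $r,r'\in[t]$ we get $A(i_{r'},j_r)=A(i_r,j_r)=0$. This contradicts $t$-freeness.
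\end{proof}

The next lemma is the place where smoothness enters.

\begin{lemma}\label{lem:many}
If row $i$ has $h\geq 3t$ marked entries, then at least $h/(6t)$ gates are useful for it.
\end{lemma}

\begin{proof}
Define the \emph{weight} of a node of $\mathcal{C}_i$ with label $g$ as the number of columns $j\in\In(g)$ with $(i,j)\in H$. The root has weight $h$, and each leaf has weight at most $1$. By decomposability the weight of an $\wedge$-node is the sum of the weights of its children. By smoothness an $\vee$-node has the same weight as its child. Hence, the weight of a node is the number of leaves of weight $1$ below it.

Start at the root and follow heavy edges, that is, always move to a child of maximum weight. Stop at the first node $v$ of weight at most $2h/3$. A step at most halves the weight, so the weight of $v$ exceeds $h/3\geq t$.

Call a node in the subtree of $v$ \emph{large} if its weight is at least $t$. The node $v$ is large, and no leaf is large because $t\geq 2$. Charge each leaf of weight $1$ below $v$ to the last large node on the path from $v$ to this leaf. That node has a child which is not large, so it is an $\wedge$-node. It is charged only by leaves below children of weight less than $t$, and therefore fewer than $2t$ times. Consequently, there are at least $h/(6t)$ large $\wedge$-nodes.

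If $g$ labels such a node, then $\In(g)$ contains at least $t$ marked columns of row $i$, and $\Out(g)$ contains at least $h-2h/3\geq t$ of them. So $g$ is useful for row $i$. By Lemma~\ref{lem:exchange}(i) different large nodes have different labels.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $A$ be a Boolean $R\times n$ matrix, $R\geq 3$, with a $1$ in every column, and let $(A,H)$ be $t$-free, $t\geq 2$. Then every smooth DNNF for $\SA_A$ has at least $(|H|-3tR)/(6t^2)$ $\wedge$-gates.
\end{theorem}

\begin{proof}
The rows with at least $3t$ marked entries contain at least $|H|-3tR$ marked entries altogether. By Lemma~\ref{lem:many} there are at least $(|H|-3tR)/(6t)$ pairs of a row and a gate that is useful for it. By Lemma~\ref{lem:few} each gate belongs to fewer than $t$ of these pairs.
\end{proof}

\section{Matrices with Simple Ones and Scattered Zeros}\label{sec:matrix}

Theorems~\ref{thm:upper} and~\ref{thm:lower} ask for a matrix with a small $1$-partition and a large set $H$ that is $t$-free for small $t$. In this section we construct one.

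\subsection{Main ideas and construction}

The function from Theorem~\ref{thm:dnf} has a $0$-input that cannot be certified by few variables. We compose the function with a biased gadget, so that most entries of the resulting matrix $M$ correspond to precisely this input. These are the entries that we will mark. Each $0$-rectangle of $M$ contains only a tiny fraction of them. The matrix $M$ itself is far too large for our purpose, so we pass to a random submatrix. Here the small $1$-partition helps a second time. It implies that $M$ has few maximal $0$-rectangles, which makes a union bound possible.

Let $k$ be sufficiently large, let $\varphi\colon\{0,1\}^m\to\{0,1\}$ be the function from Theorem~\ref{thm:dnf}, and put $\tau=\lceil k^2/(\log k)^{c_0}\rceil$. There is an input $z^*$ with $\varphi(z^*)=0$ such that for every set $I\subseteq[m]$ with $|I|<\tau$ some $1$-input agrees with $z^*$ on $I$. Otherwise, every $0$-input would falsify a clause of width less than $\tau$ that is implied by $\varphi$, and these clauses would form a CNF for $\varphi$.

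By negating variables we may assume that $z^*=0^m$. Fix an unambiguous DNF of width at most $k$ for $\varphi$ in which all terms are satisfiable. Then the following holds.
\begin{equation}\label{eq:avoid}
\text{For every $I\subseteq[m]$ with $|I|<\tau$, some term has no positive literal with index in $I$.}
\end{equation}

\begin{construction}\label{con:matrix}
Choose a prime $q$ with $16m\leq q\leq 32m$, and let $\Sigma=\F_q^6$ with the standard inner product. For $a,b\in\Sigma^m$ define $z(a,b)\in\{0,1\}^m$ by
\[
z(a,b)_\lambda=1\quad\Longleftrightarrow\quad\langle a_\lambda,b_\lambda\rangle=1\qquad(\lambda\in[m]).
\]
The matrix $M$ has the rows and columns $\Sigma^m$ and the entries $M(a,b)=\varphi(z(a,b))$. A pair $(a,b)$ is called \emph{quiet} if $z(a,b)=0^m$.
\end{construction}

Quiet pairs are $0$-entries of $M$. For a uniformly random pair each bit of $z(a,b)$ equals $1$ with probability at most $1/q$. Therefore,
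\begin{equation}\label{eq:quiet}
\Pr[(a,b)\text{ is not quiet}]\leq m/q\leq 1/16.
\end{equation}

\subsection{The rectangles of the large matrix}

Put $K=q^{7k}$.

\begin{lemma}\label{lem:partition}
The matrix $M$ has a $1$-partition into at most $K$ rectangles. Moreover, there is a family $\mathcal{Z}$ of at most $2^K$ $0$-rectangles such that every $0$-rectangle of $M$ is contained in a member of $\mathcal{Z}$.
\end{lemma}

\begin{proof}
The DNF has at most $(2m+1)^k\leq q^k$ terms. Let $T$ be a term, let $V\subseteq[m]$ be the set of indices of its variables, and let $\alpha\in\Sigma^V$. The pairs $(a,b)$ for which $a_V=\alpha$ and $z(a,b)$ satisfies $T$ form a rectangle. Since the DNF is unambiguous, every $1$-entry lies in exactly one of these rectangles. Their number is at most $q^k\cdot q^{6k}=K$.

Denote the rectangles by $U_r\times W_r$. For a set $S$ of indices $r$ consider the rectangle
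\[
\Bigl(\Sigma^m\setminus\bigcup_{r\in S}U_r\Bigr)\times\Bigl(\Sigma^m\setminus\bigcup_{r\notin S}W_r\Bigr).
\]
It meets no $U_r\times W_r$, so it is a $0$-rectangle. Let $\mathcal{Z}$ consist of these rectangles. If $U\times W$ is any $0$-rectangle, then for each $r$ we have $U\cap U_r=\emptyset$ or $W\cap W_r=\emptyset$. Hence, $U\times W$ is contained in the member of $\mathcal{Z}$ given by $S=\{r\mid U\cap U_r=\emptyset\}$.
\end{proof}

Next, we need that independent sources of high entropy can produce every pattern of inner products.

\begin{lemma}\label{lem:pattern}
Let $V$ be a set with $|V|\leq q/2$, and let $a$ and $b$ be independent random elements of $\Sigma^V$. Suppose that
\[
\Pr[a_B=\alpha]\leq q^{-5|B|}\qquad\text{and}\qquad\Pr[b_B=\alpha]\leq q^{-5|B|}
\]
for all $B\subseteq V$ and $\alpha\in\Sigma^B$. Then for every $e\in\F_q^V$, with positive probability $\langle a_\lambda,b_\lambda\rangle=e_\lambda$ holds for all $\lambda\in V$.
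\end{lemma}

\begin{proofidea}
Expand the probability into additive characters. By the usual spectral bound for inner products \cite{CG88}, the nontrivial characters together contribute less than the trivial one. The calculation is in Appendix~A.
\end{proofidea}

\begin{lemma}\label{lem:small}
Let $U\times W$ be a $0$-rectangle of $M$. A uniformly random pair is quiet and lies in $U\times W$ with probability at most $q^{-\tau}$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of quiet pairs in $U\times W$, and suppose that its probability exceeds $q^{-\tau}$. We regard a pair $(a,b)$ as a sequence of $m$ blocks $(a_\lambda,b_\lambda)\in\Sigma^2$. For $I\subseteq[m]$ and $\beta\in(\Sigma^2)^I$ let $p(I,\beta)$ be the probability that a uniformly random pair lies in $Z$, given that its blocks in $I$ are equal to $\beta$.

Choose $I$ and $\beta$ so that $p(I,\beta)\,q^{-|I|}$ is maximal. The choice $I=\emptyset$ shows that the maximum exceeds $q^{-\tau}$. Hence, $p(I,\beta)>0$, and $p(I,\beta)\leq 1$ gives $|I|<\tau$.

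Now let $(a,b)$ be uniformly distributed over the pairs in $Z$ whose blocks in $I$ are equal to $\beta$. For $B\subseteq[m]\setminus I$ and $\delta\in(\Sigma^2)^B$, maximality yields
\[
\Pr[(a,b)_B=\delta]=q^{-12|B|}\cdot\frac{p(I\cup B,\beta\delta)}{p(I,\beta)}\leq q^{-11|B|}.
\]
Summing over the $q^{6|B|}$ values of $b_B$ shows that $a_B$ takes each value with probability at most $q^{-5|B|}$. In the same way we get this bound for $b_B$.

Let $a'$ and $b'$ be \emph{independent} and distributed like $a$ and $b$, respectively. Then $(a',b')$ always lies in $U\times W$, and its blocks in $I$ are equal to $\beta$. Since $\beta$ is part of a quiet pair, $z(a',b')_\lambda=0$ for all $\lambda\in I$.

By \eqref{eq:avoid} there is a term $T$ without positive literals in $I$. Its negative literals in $I$ are always satisfied by $z(a',b')$. Let $V$ be the set of indices of its remaining literals, so that $|V|\leq m\leq q/2$. For $\lambda\in V$ put $e_\lambda=1$ if the literal is positive, and $e_\lambda=0$ if it is negative. By Lemma~\ref{lem:pattern}, with positive probability $\langle a'_\lambda,b'_\lambda\rangle=e_\lambda$ for all $\lambda\in V$. In this event $z(a',b')$ satisfies $T$. Thus, $U\times W$ contains a $1$-entry, a contradiction.
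\end{proof}

\subsection{Sampling a submatrix}

With the constant $c_0$ from Theorem~\ref{thm:dnf} we define
\[
\kappa(R)=2^{\left\lceil\sqrt{\log R}\,(\log\log R)^{c_0+2}\right\rceil}.
\]
Note that $\kappa(R)=R^{o(1)}$.

\begin{theorem}\label{thm:matrix}
For all sufficiently large $R$ and all $n\leq R$ there are a Boolean $R\times n$ matrix $A$ and a set $H$ of $0$-entries of $A$ such that
\begin{enumerate}
\item[(i)] $A$ has a $1$-partition into at most $\kappa(R)$ rectangles, and every column contains a $1$,
\item[(ii)] $|H|\geq Rn/2$, and
\item[(iii)] $(A,H)$ is $\kappa(R)$-free.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Construction~\ref{con:matrix} with $k=\lceil\sqrt{\log R}\,(\log\log R)^{c_0}\rceil$. For large $R$ we have $\log k\leq\log\log R$ and therefore $\tau\geq 3\log R$. This implies $q^\tau\geq R^3\geq 2Rn$. Put $t=K+2$. From $q\leq 32k^{c_0}$ we get $\log t=\Oh(k\log k)$, so $t\leq\kappa(R)$ for large $R$.

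Choose $a^1,\ldots,a^R,b^1,\ldots,b^n\in\Sigma^m$ independently and uniformly. Let $A'(i,j)=M(a^i,b^j)$, and let $H'$ be the set of all $(i,j)$ for which $(a^i,b^j)$ is quiet. By \eqref{eq:quiet} and Markov's inequality, $|H'|<3Rn/4$ holds with probability at most $1/4$.

Suppose that $(A',H')$ is not $t$-free, as witnessed by the rows $i_1,\ldots,i_t$ and the columns $j_1,\ldots,j_t$. Then $\{a^{i_1},\ldots,a^{i_t}\}\times\{b^{j_1},\ldots,b^{j_t}\}$ is a $0$-rectangle of $M$. By Lemma~\ref{lem:partition} a single member of $\mathcal{Z}$ contains all the $t$ quiet pairs $(a^{i_r},b^{j_r})$. For fixed distinct rows and fixed distinct columns these $t$ pairs are independent and uniform. By Lemma~\ref{lem:small} and a union bound, $(A',H')$ fails to be $t$-free with probability at most
\[
2^K\,(Rn)^t\,q^{-\tau t}\leq 2^{K-t}=1/4.
\]
Thus, we can fix a choice for which $|H'|\geq 3Rn/4$ and $(A',H')$ is $t$-free.

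Let $A$ result from $A'$ by replacing the first row by a row of ones, and let $H$ be $H'$ without the entries of this row. Then $|H|\geq 3Rn/4-n\geq Rn/2$, and $(A,H)$ is still $t$-free. The preimages of the rectangles of the $1$-partition of $M$ form a $1$-partition of $A'$. Removing the first row from them and adding this row as a new rectangle gives a $1$-partition of $A$ with at most $K+1\leq\kappa(R)$ members.
\end{proof}

\section{On the Size of Smooth Circuits and the Cost of Model Counting}\label{sec:main}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $R$ be sufficiently large, $\kappa=\kappa(R)$, and $12\kappa\leq n\leq R$. There is a Boolean function $f_{R,n}$ on $n+8\lceil\log R\rceil$ variables such that
\begin{enumerate}
\item[(i)] $f_{R,n}$ has a decision-DNNF of size $\Oh(R\kappa)$, and
\item[(ii)] every smooth DNNF for $f_{R,n}$ has at least $Rn/(24\kappa^2)$ $\wedge$-gates.
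\end{enumerate}
\end{theorem}

\begin{proof}
Let $f_{R,n}=\SA_A$ for the matrix $A$ from Theorem~\ref{thm:matrix}. Part (i) follows from Theorem~\ref{thm:upper}(i), since $n\leq R$ and $\log R\leq\kappa$. Theorem~\ref{thm:lower} with $t=\kappa$ gives the lower bound
\[
\frac{Rn/2-3\kappa R}{6\kappa^2}\geq\frac{Rn}{24\kappa^2}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:tight}
For every constant $\gamma\geq 1$ there are Boolean functions on $n+\Oh(\log n)$ variables that have decision-DNNFs of size at most $n^{\gamma+o(1)}$, while all their smooth DNNFs have size at least $n^{\gamma+1-o(1)}$. Hence, for DNNFs, d-DNNFs, and decision-DNNFs the bound $\Oh(sn)$ on the cost of smoothing is optimal up to a factor $n^{o(1)}$.
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:main} with $R=\lceil n^\gamma\rceil$, for which $\kappa(R)=n^{o(1)}$.
\end{proof}

Existentially quantified auxiliary variables do not help. Replacing all their literals by the constant $1$ in a smooth DNNF yields a smooth DNNF of the same size for the projection.

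One may hope to avoid smoothing and to account for the missing variables during the evaluation. If only addition and multiplication are available, this is equally expensive. For a Boolean function $f$ on a variable set $X$ introduce indeterminates $w_{v,0}$ and $w_{v,1}$ for all $v\in X$. The weighted model count of $f$ is the polynomial
\[
P_f=\sum_{\sigma\in f^{-1}(1)}\ \prod_{v\in X}w_{v,\sigma(v)}.
\]
A \emph{monotone arithmetic circuit} consists of addition and multiplication gates of fan-in $2$, and its inputs are indeterminates and nonnegative real constants.

\begin{corollary}\label{cor:counting}
Let $f=f_{R,n}$. Every monotone arithmetic circuit for a polynomial with the same monomials as $P_f$ has at least $Rn/(24\kappa^2)$ multiplication gates.
\end{corollary}

\begin{proofidea}
As in the work of Jerrum and Snir \cite{JS82}, the absence of cancellations forces all monomials of a gate to involve the same Boolean variables. The circuit can then be read as a smooth DNNF for $f$. The details are in Appendix~B.
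\end{proofidea}

In contrast, for positive weights $P_f$ can be evaluated with $\Oh(R\kappa)$ operations if division is allowed. Normalize the two weights of each variable so that their sum is $1$. Then evaluate the decision-DNNF with $+$ and $\times$ in place of $\vee$ and $\wedge$, which gives the probability that $f=1$. Finally, multiply by $\prod_v(w_{v,0}+w_{v,1})$. For $R=n$ division thus reduces the number of operations from $n^{2-o(1)}$ to $n^{1+o(1)}$.

\section*{Concluding Remarks}

The exponent of the cost of smoothing is now known, but a factor $n^{o(1)}$ remains undetermined. Using the DNFs of \cite{Pab26} would only lower the power of $\log\log R$ in $\kappa(R)$. The term $\sqrt{\log R}$ is inherent in our approach. By a theorem of Yannakakis \cite{Yan91}, a matrix with a $1$-partition into $K$ rectangles has a $0$-partition into $2^{\Oh(\log^2K)}$ rectangles. For polynomial $R$, Theorem~\ref{thm:upper}(ii) therefore rules out an overhead of $n^{\Omega(1)}$ unless $K\geq 2^{\Omega(\sqrt{\log n})}$. Whether circuits of another shape force an overhead of $n/\log^{\Oh(1)}n$ at polynomial size is open.

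Our small circuits make essential use of shared conjunctions. We do not know whether a nearly quadratic lower bound also holds for functions with FBDDs of nearly linear size. For OBDDs it does not, because they are structured \cite{SVBA19}. Finally, it would be interesting to replace the sampling step in Theorem~\ref{thm:matrix} by an explicit construction.

\appendix

\section*{Appendix A: Proof of Lemma~\ref{lem:pattern}}

\begin{proof}
Let $\omega$ be a primitive complex $q$-th root of unity. By the orthogonality of characters, the probability in question equals
\[
q^{-|V|}\sum_{\xi\in\F_q^V}\omega^{-\sum_\lambda\xi_\lambda e_\lambda}\,E(\xi),
\qquad\text{where}\qquad
E(\xi)=\mathbb{E}\bigl[\omega^{\sum_\lambda\xi_\lambda\langle a_\lambda,b_\lambda\rangle}\bigr].
\]
The summand for $\xi=0$ is $1$. It suffices to show that $\sum_{\xi\neq 0}|E(\xi)|<1$.

Let $\xi$ have the support $B\neq\emptyset$. Write $\pi_a$ and $\pi_b$ for the probability vectors of $a_B$ and $b_B$. Their entries are at most $q^{-5|B|}$ and sum to $1$, so both have Euclidean norm at most $q^{-5|B|/2}$. By independence $E(\xi)=\pi_a^{\top}Q\,\pi_b$, where
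\[
Q(\alpha,\beta)=\omega^{\sum_{\lambda\in B}\xi_\lambda\langle\alpha_\lambda,\beta_\lambda\rangle}\qquad(\alpha,\beta\in\Sigma^B).
\]
Since $\xi_\lambda\neq 0$ for all $\lambda\in B$, the rows of $Q$ are distinct characters of $\Sigma^B$. They are orthogonal and have norm $q^{3|B|}$. Hence, $Q$ has operator norm $q^{3|B|}$, and
\[
|E(\xi)|\leq q^{3|B|}\cdot q^{-5|B|}=q^{-2|B|}.
\]
There are $(q-1)^{|B|}$ vectors with support $B$. Using $|V|\leq q/2$ we obtain
\[
\sum_{\xi\neq 0}|E(\xi)|\leq\sum_{\emptyset\neq B\subseteq V}q^{-|B|}=(1+1/q)^{|V|}-1\leq\exp(1/2)-1<1.\qedhere
\]
\end{proof}

\section*{Appendix B: Proof of Corollary~\ref{cor:counting}}

\begin{proof}
Consider a monotone circuit whose output has the same monomials as $P_f$. The output is nonzero because $f$ is satisfiable. Delete all gates that compute the zero polynomial, and replace each addition gate that loses a child by its other child. A multiplication gate with a zero child is zero itself and has been deleted. Finally, delete all gates from which the output cannot be reached. No multiplication gates are added in this process.

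We claim that for every remaining gate $g$ there is a monomial $\mu_g$ such that $\mu_g\mu$ is a monomial of $P_f$ for every monomial $\mu$ of $g$. For the output take $\mu_g=1$. For any other gate $g$ choose a parent $g'$. If $g'$ is an addition gate, take $\mu_g=\mu_{g'}$. If it is a multiplication gate, take $\mu_{g'}$ times any monomial of its other child. The claim follows by induction, since no monomials cancel.

Each monomial of $P_f$ contains exactly one of $w_{v,0}$ and $w_{v,1}$ for every $v\in X$, and it contains it to the first power. Let $X_g$ be the set of Boolean variables that $\mu_g$ does not involve. Then every monomial of $g$ involves exactly the variables in $X_g$, each of them once. Consequently, both children $g'$ of an addition gate $g$ satisfy $X_{g'}=X_g$. For a multiplication gate $g$, the sets of the two children are disjoint and have the union $X_g$.

Now replace additions by $\vee$, multiplications by $\wedge$, positive constants by $1$, and the indeterminates $w_{v,1}$ and $w_{v,0}$ by the literals $v$ and $\overline{v}$. By induction $\vars(g)=X_g$ for every gate $g$, so the result is a smooth DNNF. Again by induction, an assignment satisfies $g$ if and only if its restriction to $X_g$ corresponds to a monomial of $g$. Hence, the DNNF represents $f$, and Theorem~\ref{thm:main}(ii) applies.
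\end{proof}

\end{document}
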